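\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Kostka polynomials]{Generalized Kostka polynomials\\
beyond the dominant range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
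The generalized Kostka polynomials $K_{\la;R}(q)$ of Shimozono and Weyman
are graded multiplicities in the Euler characteristic of a vector bundle on
the cotangent bundle of a partial flag variety. When the sequence of
partitions $R$ is dominant, they are known to have a positive formula, and
the bundle has no higher cohomology. We prove vanishing and a positive
crystal formula under a weaker hypothesis: every sum of consecutive gaps of
$R$ is at least $-1$. This is the largest range of vanishing that is closed
under adding dominant weights. The hypothesis is also necessary for a wide
class of sequences, including all sequences of partitions with distinct
parts. This extends Broer's criterion in type A from line bundles to vector
bundles. For two partitions the range of vanishing is determined completely.
\end{abstract}

\maketitle

\section{Introduction}

Let $\eta=(\eta_1,\dots,\eta_t)$ be a composition of $n$ and let $Z_\eta$ be
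the cotangent bundle of the variety of flags of type $\eta$ in $\C^n$. It
desingularizes the closure of a nilpotent conjugacy class. A sequence of
partitions $R=(R_1,\dots,R_t)$, where $R_k$ has $\eta_k$ parts, determines a
vector bundle $\cM_R$ on $Z_\eta$. Shimozono and Weyman \cite{SW} studied
the graded multiplicities $K_{\la;R}(q)$ of irreducible $GL(n)$-modules in
its Euler characteristic. These polynomials specialize at $q=1$ to
Littlewood--Richardson coefficients.

The sequence $R$ is \textit{dominant} if its concatenation $\gamma$ is weakly
decreasing. For such $R$ it was conjectured in \cite{SW} that $K_{\la;R}(q)$
counts catabolizable tableaux by charge. This was proved there when $\eta$ is
a hook, when $t=2$, and for columns of decreasing heights. Blasiak, Morse and
Pun \cite{BMP} proved the whole conjecture using affine Demazure crystals.
Kato \cite{Kat} proved Broer's conjecture that $\cM_R$ has no higher
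cohomology for dominant $R$. Broer \cite{Br2} had treated line bundles, and
Grantcharov \cite{Gr} has given a second proof. The results of \cite{BMP}
and \cite{Kat} cover arbitrary root ideals, again for dominant weights.

Dominance is not the natural limit of these statements. For $\eta=(1^n)$,
Broer \cite{Br1} showed that the higher cohomology vanishes exactly when
$\gamma_i-\gamma_j\ge-1$ for all $i<j$. For other $\eta$ this condition does
not even imply positivity (Example \ref{examples}).

Our aim is to find the correct replacement. The $k$-th \textit{gap} of $R$ is
the last part of $R_k$ minus the first part of $R_{k+1}$. Call $R$
\textit{nearly dominant} if every sum of consecutive gaps is at least $-1$.
For nearly dominant $R$ we prove that the higher cohomology vanishes and that
$K_{\la;R}(q)$ counts highest weight elements in an explicit union of affine
Demazure crystals (Theorem \ref{main}). Conversely, vanishing forces near
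dominance under a restriction on repeated parts (Theorem \ref{converse}). It
follows that no larger range of vanishing is closed under adding dominant
weights (Corollary \ref{optimal}). For $t=2$ we find all cases of vanishing,
and the two-part formula of \cite{SW} holds in each of them (Theorem
\ref{two}).

We use the Demazure operator recursion of \cite{BMP} and Lusztig's
compactification by lattices \cite{Lu1}, in the manner of \cite{Kat,Gr}.
For dominant $R$, each step of the recursion twists a module by a dominant
weight, which preserves Demazure flags by a theorem of Joseph \cite{J2}. The
new ingredients are Lemmas \ref{level one} and \ref{level zero}. They show
that two kinds of nondominant twist, followed by induction, preserve Demazure
flags as well.

We do not classify the cases of vanishing for $t\ge3$ with arbitrary repeated
parts. Also, our converse concerns cohomology. We do not know whether
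positivity of all the $K_{\la;R}(q)$ implies vanishing.

\section{The polynomials $K_{\la;R}(q)$}

This section recalls the definitions, states the main theorems, and settles
the case of two partitions.

\subsection{The bundles $\cM_R$}

Let $G=GL(n,\C)$, let $B$ be the lower triangular Borel subgroup, and let
$P\supset B$ be the parabolic subgroup with block sizes $\eta$. Write $\nn$
for the nilradical of its Lie algebra. Then $Z_\eta=G\times^P\nn$ consists of
the pairs $(A,F)$ of a matrix and a flag
$\C^n=F_0\supset\dots\supset F_t=0$ with $\dim F_{k-1}/F_k=\eta_k$ and
$AF_{k-1}\subset F_k$.

Let each $R_k\in\Z^{\eta_k}$ be weakly decreasing, and let $\gamma\in\Z^n$ be
their concatenation. Zero entries count as parts. We call $R_k$ a
\textit{rectangle} if all its parts are equal. Using Schur functors, put
\[
 \cM_R=\bigotimes_{k=1}^t S_{R_k}(F_{k-1}/F_k).
\]
Its cohomology is that of the homogeneous bundle on $G/B$ with fibre
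$\C[\nn]\otimes\C_\gamma$, graded by the degree in $\C[\nn]$. The graded
Euler characteristic is
\[
 \pi\Bigl(x^\gamma\prod\frac1{1-qx_a/x_b}\Bigr)
 =\sum_\la K_{\la;R}(q)\,s_\la(x).
\]
Here $\pi$ is the Weyl symmetrizer, the product runs over $a<b$ in different
blocks, and $\la$ runs over dominant weights. Say that $R$ is
\textit{acyclic} if $H^p(Z_\eta,\cM_R)=0$ for all $p>0$. Adding a constant to
all parts only twists the cohomology by a power of the determinant, so the
$R_k$ may be assumed to be partitions.

\subsection{Nearly dominant sequences}

Put $g_k=\min R_k-\max R_{k+1}$ for $1\le k<t$. Thus $R$ is dominant when all
$g_k\ge0$, and nearly dominant when
\[
 g_i+g_{i+1}+\dots+g_j\ge-1\qquad\text{for all }1\le i\le j<t.
\]
Equivalently, no gap is less than $-1$, and there is a positive gap between
any two negative ones.

\begin{thm}\label{main}
Let $R$ be nearly dominant.
\begin{enumerate}
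\item $R$ is acyclic. In particular $K_{\la;R}(q)\in\N[q]$ for all $\la$.
\item Suppose that $t\ge2$ and that $\la$ and the $R_k$ are partitions. Let
$\cB(R)$ be the disjoint union of affine Demazure crystals constructed in
subsection \ref{crystal}. Then
\[
 K_{\la;R}(q)=\sum_b q^{\deg b},
\]
where $b$ runs over the $GL(n)$-highest weight elements of weight $\la$ in
$\cB(R)$.
\end{enumerate}
\end{thm}

Say that $R$ is \textit{balanced} if there is an $h\ge1$ such that each $R_k$
satisfies one of the following conditions.
\begin{itemize}
\item $R_k$ is a rectangle with exactly $h$ parts.
\item $R_k$ has more than $h$ parts, and its largest and smallest parts each
occur at most $h$ times.
\end{itemize}
With $h=1$ this includes every $R$ in which each $R_k$ has distinct parts.
With $h=m-1$ it includes every sequence of nonrectangles for $\eta=(m^t)$.

\begin{thm}\label{converse}
A balanced sequence is acyclic if and only if it is nearly dominant.
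\end{thm}

For $\eta=(1^n)$ this is Broer's criterion.

\begin{cor}\label{optimal}
Let $\eta$ and $R$ be arbitrary. Then $R$ is nearly dominant if and only if,
for every dominant $\mu\in\Z^n$, the sequence of type $\eta$ with
concatenation $\gamma+\mu$ is acyclic.
\end{cor}

\begin{proof}
Adding $\mu$ does not decrease any gap, so one direction follows from Theorem
\ref{main}. For the other, choose $\mu$ strictly decreasing within each block
and with all gaps zero. The resulting sequence is balanced and has the same
gaps as $R$.
\end{proof}

\begin{ex}\label{examples}
\begin{enumerate}
\item $R=((1),(2,0),(1))$ has gaps $(-1,-1)$, and
$K_{(2,2,0,0);R}(q)=2q^2-q$. Yet $\gamma_i-\gamma_j\ge-1$ for $i<j$, and every
proper subsequence of $R$ is acyclic.
\item $R=((2),(3,1))$ is nearly dominant and $K_{(3,3,0);R}(q)=q$. The only
tableau of this shape and of content $\gamma$ has rows $112$ and $223$. It is
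not $R$-catabolizable in the sense of \cite{SW}. So the catabolism formula
itself does not extend to our range.
\end{enumerate}
\end{ex}

\subsection{Two partitions}

\begin{thm}\label{two}
Let $R=(\sigma,\kappa)$ and $\eta=(m,m')$. Let $r$ be the multiplicity of the
smallest part of $\sigma$, and $s$ that of the largest part of $\kappa$. Then
$R$ is acyclic if and only if
\begin{equation}\label{two ineq}
 \kappa_1-\sigma_m\le1+\max(0,\,s-m,\,r-m').
\end{equation}
In that case, for partitions $\la,\sigma,\kappa$,
\[
 K_{\la;R}(q)=q^{\la_1+\dots+\la_m-|\sigma|}\,
 \langle s_\la,s_\sigma s_\kappa\rangle.
\]
\end{thm}

\begin{proof}
Contragredient duality exchanges $(m,r)$ with $(m',s)$, so assume $m\le m'$.
Put $d=\kappa_1-\sigma_m$. Since $\nn$ is abelian, $P$ acts on $\C[\nn]$
through its Levi factor. By Cauchy's formula the cohomology of $\cM_R$ is a
direct sum of cohomologies of line bundles on $G/B$. Their weights are the
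$(\sigma',\kappa')$ with
\[
 V_{\sigma'}\subset V_\sigma\otimes V_\nu,\qquad
 V_{\kappa'}\subset V_\kappa\otimes V_\nu^*,
\]
where $\nu$ is a partition of length $\ell(\nu)\le m$, and the degree is
$|\nu|$. By the Littlewood--Richardson rule, $\sigma'_m\ge\sigma_m+\nu_m$ and
$\kappa_i\ge\kappa'_i\ge\kappa_{i+\ell(\nu)}$ whenever the indices make sense.
We apply Bott's theorem \cite{Bo} to each summand.

Assume \eqref{two ineq} and put $i=\kappa'_1-\sigma'_m$. If $i\le0$ the weight
is dominant. If $i=1$ it is singular for the dot action. If $i\ge2$ then
$d\ge2$, so $s>m$ and
\[
 i\le d-\nu_m\le s-m+1-\nu_m\le s-\ell(\nu).
\]
Hence $\kappa'_i=\kappa'_1=\sigma'_m+i$, and the weight is again singular.
So $R$ is acyclic, and $V_\la$ occurs only in degree
$\la_1+\dots+\la_m-|\sigma|$. The formula follows from the value at $q=1$,
found in \cite[\S2.7]{SW}.

Now suppose that \eqref{two ineq} fails. Let $c$ be large. In both cases below
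we take $\sigma'=\sigma+\nu$. If $m=m'$, take $\nu=(c^{m-1},0)$ and
$\kappa'=\kappa-(0,c^{m-1})$. Since $d\ge2$, this weight contributes to $H^1$.

If $m<m'$, put $i=\max(1,s-m)$ and $\nu=(c^{m-1},d-1-i)$. The last part of
$\nu$ is nonnegative, and it is positive if $s>m$. Let $\kappa'$ be the
decreasing rearrangement of $\kappa-(0^i,\nu,0^{m'-m-i})$. Then $V_{\kappa'}$
occurs in $V_\kappa\otimes V_\nu^*$ by the PRV theorem \cite{Ku1}. Exactly $i$
parts of $\kappa'$ equal $\kappa_1$, and $\sigma'_m=\kappa_1-1-i$. Moving
$\sigma'_m$ past these $i$ parts by the dot action gives a dominant weight.
Thus $H^i\ne0$.
\end{proof}

For instance, $((0),(2,2))$ is acyclic. So some restriction on repeated parts
is needed in Theorem \ref{converse}.

\section{Demazure crystals}

In this section we prove Theorem \ref{main}. The first three subsections
collect known material.

\subsection{Affine weights}

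Extend the standard basis $v_1,\dots,v_n$ of $\C^n$ to vectors
$v_a\in\C((z))^n$, $a\in\Z$, by $v_{a+n}=zv_a$. Let $E_a$ be the
$\C[[z]]$-lattice generated by the $v_b$ with $b>a$. We use the affine
Kac--Moody group of type $A_{n-1}^{(1)}$ with weight lattice
$\Z\La_0\oplus\Z\ep_1\oplus\dots\oplus\Z\ep_n\oplus\Z\delta$. For $a\in\Z$
and $i\in\Z/n$ put
\[
 \ep_{a+n}=\ep_a-\delta,\qquad \La_a-\La_{a-1}=\ep_a,\qquad
 \alpha_i=\ep_i-\ep_{i+1}.
\]
Then $v_a$ has weight $\ep_a$, and $\pair{\La_a}{\alpha_i}$ is $1$ if
$a\equiv i$ and $0$ otherwise. In characters we write $x_a=e^{\ep_a}$ and
$q=e^{-\delta}$.

Let $W$ be the affine Weyl group, $*$ its Demazure product, and $w_0$ the
longest element of $\langle s_1,\dots,s_{n-1}\rangle$. Let $\cI$ be the
Iwahori subgroup that stabilizes all the $E_a$. Its roots are the negative
ones. The shift $\tau:\La_a\mapsto\La_{a+1}$ is an automorphism of the root
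datum, so it acts on $\cI$-modules and on crystals. On modules of level zero
it is transport of structure along $v_a\mapsto v_{a+1}$.

\subsection{Demazure functors}

A finite dimensional $\cI$-module $M$ gives a homogeneous bundle $\cL(M)$ on
each Schubert variety $X_w$. Let
\[
 D_wM=R\Gamma(X_w,\cL(M)),\qquad D_i=D_{s_i},
\]
regarded as functors on the bounded derived category. For a weight $\chi$,
abbreviate $\C_\chi\otimes M$ to $\chi\otimes M$.

For dominant $\La$, let $V_w(\La)\subset V(\La)$ be the Demazure module,
generated from the extremal vector of weight $w\La$ by the raising operators.
Let $V_w(\La)^\vee$ be its contravariant dual, an $\cI$-module with the same
character. We need the following standard facts \cite[Chapter 8]{Ku2}.
\begin{enumerate}
\item[(D1)] $D_vD_w=D_{v*w}$. If $\pair\chi{\alpha_i}=0$ then $D_i$ commutes
with the twist by $\chi$. If $\pair\chi{\alpha_i}=-1$ then $D_i\C_\chi=0$ and
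$D_i(\chi\otimes D_iM)=0$.
\item[(D2)] For dominant $\La$, $D_w\C_\La=V_w(\La)^\vee$, in cohomological
degree zero. For $v\le w$, restriction to $X_v$ is dual to the inclusion
$V_v(\La)\subset V_w(\La)$.
\end{enumerate}

Let $J\subsetneq\Z/n$, let $y$ be the longest element of the subgroup $W_J$,
and let $j\in J$. Suppose $\pair\zeta{\alpha_i}=\delta_{ij}$ for all $i\in J$.
On the flag variety $X_y$, the bundle $\cL(\C_{-y\zeta})$ is a fundamental
line bundle. Its lowest weight section has weight $-\zeta$ and cuts out the
reduced divisor $X_{s_jy}$. So this divisor has ideal sheaf
$\C_{-\zeta}\otimes\cL(\C_{y\zeta})$, and there is an exact triangle
\begin{equation}\label{triangle}
 D_y(y\zeta\otimes M)\longrightarrow\zeta\otimes D_yM\longrightarrow
 \zeta\otimes D_{s_jy}M\longrightarrow,
\end{equation}
whose second map is restriction.

\subsection{Excellent modules}

Let $\cB(\La)$ be the crystal of $V(\La)$, with highest element $u_\La$. For a
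subset $S$ of a crystal let $\cF_iS$ be the set of nonzero $\tilde f_i^{\,c}b$
with $b\in S$ and $c\ge0$. Define $\cF_w$ by a reduced word. The
\textit{Demazure crystal} $\cB_w(\La)$ is $\cF_w\{u_\La\}$. Tensor products
are ordered as in \cite{BMP,Lu2}. Thus $\tilde e_i(b\otimes u_\chi)$ equals
$\tilde e_ib\otimes u_\chi$ if $\varepsilon_i(b)>\pair\chi{\alpha_i}$, and is
zero otherwise.
\begin{enumerate}
\item[(C1)] $V_w(\La)$ is spanned by the canonical basis elements indexed by
$\cB_w(\La)$, and $\cF_v\cB_w(\La)=\cB_{v*w}(\La)$. An $i$-string meets
$\cB_w(\La)$ in the empty set, in its top element, or in the whole string
\cite{Kas}.
\item[(C2)] There is a map $\iota:\cB(\La)\to W$ such that $b\in\cB_w(\La)$
if and only if $\iota(b)\le w$. It is the initial direction in the path model
\cite{Li}.
\item[(C3)] For dominant $\chi$, the set $\cB_w(\La)\otimes u_\chi$ meets each
component of $\cB(\La)\otimes\cB(\chi)$ in a Demazure crystal or not at all
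\cite[Theorem 2.11]{J1}, \cite[Proposition 12]{LLM}.
\end{enumerate}

Say that a complex of $\cI$-modules is \textit{excellent of type} $\cB$ if it
is concentrated in degree zero, has there a filtration with quotients
$V_w(\La)^\vee$, and $\cB$ is the disjoint union of the corresponding
$\cB_w(\La)$. An extension of excellent complexes is excellent, and its type
is the union of their types. If $M$ is excellent of type $\cB$, then $\tau M$
and $D_wM$ are excellent of types $\tau\cB$ and $\cF_w\cB$.

For $S'=\emptyset$ the next lemma is Joseph's theorem \cite{J2}, whose proof
also rests on canonical bases. We include an argument because we need to
compare two Demazure modules.

\begin{lem}\label{joseph}
Let $\La$ and $\chi$ be dominant and $S=\cB_w(\La)$. Let $S'\subset S$ be a
Demazure crystal or the empty set, and let $V'\subset V_w(\La)$ be its span.
Suppose that each component of $\cB(\La)\otimes\cB(\chi)$ which meets
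$S'\otimes u_\chi$ is disjoint from $(S\setminus S')\otimes u_\chi$. Then
$\chi\otimes(V_w(\La)/V')^\vee$ is excellent of type
$(S\setminus S')\otimes u_\chi$.
\end{lem}

\begin{proof}
The quantized module $V(\La)\otimes V(\chi)$ is a based module, with canonical
basis indexed by $\cB(\La)\otimes\cB(\chi)$ \cite[Theorem 2.7]{BW}. Let $G(b)$
be a canonical basis element of $V(\La)$ and $v_\chi$ the highest weight
vector of $V(\chi)$. The quasi-$R$-matrix fixes $G(b)\otimes v_\chi$, so this
vector is the canonical basis element indexed by $b\otimes u_\chi$.

The results of \cite[27.1.7--27.1.8]{Lu2} apply by \cite[Remark 2.10]{BW}.
They give an exhaustive increasing filtration of the tensor product by
submodules spanned by canonical basis elements. Its quotients are irreducible
modules with their canonical bases, one for each component $C$ of the crystal.

Set the quantum parameter to $1$ and intersect this filtration with
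$V_w(\La)\otimes v_\chi$. That subspace is stable under the raising operators
and is spanned by basis elements. The quotient belonging to $C$ is therefore
spanned by $C\cap(S\otimes u_\chi)$. It is zero or a Demazure module by (C1)
and (C3). By hypothesis, the corresponding quotient of $V'\otimes v_\chi$ is
zero or the same module. The remaining quotients filter
$(V_w(\La)/V')\otimes v_\chi$. Now dualize.
\end{proof}

In particular, if $M$ is excellent of type $\cB$ and $\chi$ is dominant, then
$\chi\otimes M$ is excellent of type $\cB\otimes u_\chi$.

\subsection{Two nondominant twists}

The first twist has level one.

\begin{lem}\label{level one}
Let $0<a<m<n$ and $j=a+n-m$. Let $y$ be the longest element of
$\langle s_{a+1},\dots,s_{n-1}\rangle$, and put $\xi=\La_a+\La_n-\La_m$. If
$M$ is excellent of type $\cB$, then $D_y(\xi\otimes M)$ is excellent of type
\[
 (\cF_y\cB\setminus\cF_{s_jy}\cB)\otimes u_{\La_j}.
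\]
\end{lem}

\begin{proof}
We may assume $M=V_w(\La)^\vee$. Put $v=(s_jy)*w$, so that $y*w=s_j*v$. Since
$y$ reverses $\ep_{a+1},\dots,\ep_n$, we have $y\La_j=\xi$. By
\eqref{triangle} and (D2),
\[
 D_y(\xi\otimes M)=\La_j\otimes\bigl(V_{s_j*v}(\La)/V_v(\La)\bigr)^\vee.
\]
It remains to check the hypothesis of Lemma \ref{joseph} for
$S=\cB_{s_j*v}(\La)$, $S'=\cB_v(\La)$ and $\chi=\La_j$. Write $u=u_{\La_j}$.
Both $S\otimes u$ and $S'\otimes u$ are closed under the operators
$\tilde e_i$, where these are nonzero. By induction from the highest element
of a component, it suffices to show that
\[
 b\in S\ \text{ and }\ \tilde e_i(b\otimes u)\in S'\otimes u
 \quad\Longrightarrow\quad b\in S'.
\]

If $i=j$ then $\varepsilon_j(b)\ge2$. So $\tilde e_jb\in S'$ is not the top of
its string, and $b\in S'$ by (C1).

If $i\ne j$ then $b\in\cF_iS'$. By (C2), $\iota(b)$ lies below both $s_i*v$
and $s_j*v$. Every maximal standard parabolic subgroup $W'$ contains $s_i$ or
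$s_j$, so $W'\iota(b)\le W'v$ for all such $W'$. Deodhar's criterion
\cite[Theorem 2.6.1]{BB} says that these inequalities imply $\iota(b)\le v$.
Hence $b\in S'$.
\end{proof}

The second twist has level zero. We commute it past one Demazure functor at a
time, as in the Pieri--Chevalley formula of Pittie and Ram \cite{PR}. The
point is that every term which could carry a minus sign vanishes.

Fix $0<m<n$. For each word in $\Z/n$ define a list of pairs $(w,\zeta)$ as
follows. The empty word has the single pair $(w_0,\La_0-\La_m)$. When a letter
$i$ is appended on the right, each pair $(w,\zeta)$ is replaced by
\begin{equation}\label{moves}
 \begin{cases}
 \text{nothing}&\text{if }\pair\zeta{\alpha_i}=-1,\\
 (w*s_i,\zeta)&\text{if }\pair\zeta{\alpha_i}=0,\\
 (w,\zeta)\text{ and }(w*s_i,s_i\zeta)&\text{if }\pair\zeta{\alpha_i}=1.
 \end{cases}
\end{equation}
These are the only cases, since $\zeta$ lies in the $W$-orbit of
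$-(\ep_1+\dots+\ep_m)$. Given $\cB_v(\La)$, fix a reduced word for $v$ and put
\[
 \cA_m(\cB_v(\La))=\bigsqcup\cB_w(\La+\zeta),
\]
the union being over the pairs in the list of that word for which $\La+\zeta$
is dominant. Extend $\cA_m$ to disjoint unions.

\begin{lem}\label{level zero}
If $M$ is excellent of type $\cB$, then $D_{w_0}((\La_0-\La_m)\otimes M)$ is
excellent of type $\cA_m(\cB)$.
\end{lem}

\begin{proof}
Let $N(\zeta)$ be the set of real roots $\beta$ such that $\beta$ and
$\delta-\beta$ are positive and $\pair\zeta\beta=-1$. We claim that every pair
in every list satisfies
\begin{equation}\label{invariant}
 w\beta<0\qquad\text{for all }\beta\in N(\zeta).
\end{equation}
For the initial pair, $N(\zeta)$ consists of the $\ep_a-\ep_b$ with
$1\le a\le m<b\le n$, and $w_0$ makes these negative.

Suppose that $(w,\zeta)$ satisfies \eqref{invariant} and
$\pair\zeta{\alpha_i}\ge0$. Since $\zeta$ has level zero,
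$\pair{s_i\zeta}{(\delta-\alpha_i)}=\pair\zeta{\alpha_i}$, so
$\delta-\alpha_i\notin N(s_i\zeta)$. Consequently each
$\beta\in N(s_i\zeta)$ other than $\alpha_i$ has $s_i\beta\in N(\zeta)$, and
so $ws_i\beta<0$. There are two cases.
\begin{enumerate}
\item $\pair\zeta{\alpha_i}=0$. Then $s_i\zeta=\zeta$ and
$\alpha_i\notin N(\zeta)$. So both $(w,\zeta)$ and $(ws_i,\zeta)$ satisfy
\eqref{invariant}.
\item $\pair\zeta{\alpha_i}=1$. Then $\delta-\alpha_i\in N(\zeta)$, so
$w\alpha_i=\delta-w(\delta-\alpha_i)$ is positive. Hence $w*s_i=ws_i$ and
$ws_i\alpha_i<0$. So $(w*s_i,s_i\zeta)$ satisfies \eqref{invariant}.
\end{enumerate}
This proves the claim. In particular, for every pair,
\begin{equation}\label{descent}
 \pair\zeta{\alpha_i}=-1\quad\Longrightarrow\quad D_w=D_wD_i.
\end{equation}

Now consider $D_w(\zeta\otimes D_iM')$ for a pair $(w,\zeta)$ and any complex
$M'$. If $\pair\zeta{\alpha_i}=-1$, it vanishes by \eqref{descent} and (D1).
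If $\pair\zeta{\alpha_i}=0$, it equals $D_{w*s_i}(\zeta\otimes M')$. If
$\pair\zeta{\alpha_i}=1$, then \eqref{triangle} with $J=\{i\}$ gives a
triangle
\[
 D_{w*s_i}(s_i\zeta\otimes M')\longrightarrow D_w(\zeta\otimes D_iM')
 \longrightarrow D_w(\zeta\otimes M')\longrightarrow.
\]
These are the three rules \eqref{moves}.

We may assume $M=D_v\C_\La$. Reading the word of $v$ from left to right, we
find that $D_{w_0}((\La_0-\La_m)\otimes M)$ is an iterated extension of the
complexes $D_w\C_{\La+\zeta}$, one for each pair in the list. If $\La+\zeta$
is dominant, this complex is $V_w(\La+\zeta)^\vee$. Otherwise some $i$ has
$\pair{\La+\zeta}{\alpha_i}=\pair\zeta{\alpha_i}=-1$, and the complex vanishes
by \eqref{descent} and (D1).
\end{proof}

\subsection{The crystal $\cB(R)$}\label{crystal}

Let $R$ be a nearly dominant sequence of partitions with $t\ge2$. Keeping $n$
fixed, we attach a level and a crystal to each final segment of $R$. The empty
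segment has level $0$ and crystal $\{u_0\}$.

Suppose that $(R_{k+1},\dots,R_t)$ has level $l$ and crystal $\cB$. Write
$\nu=R_k$ and $m=\eta_k$. The level of $(R_k,\dots,R_t)$ is defined to be
\[
 l'=\nu_1+\max(0,l-\nu_m).
\]
By induction, $l'-\nu_1$ is the maximum of $0$ and the numbers
$-(g_k+\dots+g_j)$ for $k\le j<t$. Near dominance says that this is at most
$1$. Therefore $\nu_m\ge l-1$. Put $\cB'=\tau^m\cB$ and
\begin{equation}\label{chi}
\begin{split}
 \chi&=l'\La_0+\nu_1\ep_1+\dots+\nu_m\ep_m-l\La_m\\
 &=(l'-\nu_1)\La_0+\sum_{i=1}^{m-1}(\nu_i-\nu_{i+1})\La_i+(\nu_m-l)\La_m.
\end{split}
\end{equation}
The crystal of $(R_k,\dots,R_t)$ is defined in three cases.
\begin{enumerate}
\item[(a)] $\nu_m\ge l$. Then $\chi$ is dominant, and the crystal is
$\cF_{w_0}(\cB'\otimes u_\chi)$.
\item[(b)] $\nu_m=l-1$ and $\nu$ is a rectangle. Then $\chi=\La_0-\La_m$, and
the crystal is $\cA_m(\cB')$.
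\item[(c)] $\nu_m=l-1$ and $\nu$ is not a rectangle. Let $a<m$ be the largest
index with $\nu_a>\nu_{a+1}$, and take $j$, $y$, $\xi$ from Lemma
\ref{level one}. The weight
\[
 \chi-\xi=(\La_0-\La_n)-\La_a+\sum_{i=1}^a(\nu_i-\nu_{i+1})\La_i
\]
is dominant and is fixed by $s_{a+1},\dots,s_{n-1}$. The crystal is
\[
 \cF_{w_0}\bigl((\cF_y\cB'\setminus\cF_{s_jy}\cB')\otimes u_{\La_j}
 \otimes u_{\chi-\xi}\bigr).
\]
\end{enumerate}
Let $l(R)$ and $\cB(R)$ be the final level and crystal. By the preceding
lemmas, $\cB(R)$ is a disjoint union of Demazure crystals $\cB_w(\La)$ of
level $l(R)$. Each has $w_0*w=w$, so $\cB(R)$ is the crystal of a
$GL(n)$-module. An element of affine weight $l(R)\La_0+\la-d\delta$ is said to
have weight $\la$ and degree $d$.

For dominant $R$ only case (a) occurs. This is a block-by-block form of the
construction that leads to catabolizable tableaux in \cite{BMP}.

\begin{ex}
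Let $R=((2),(3,1))$, so that $n=3$. The segment $((3,1))$ has level $3$ and
crystal $\cB_{w_0}(2\La_1+\La_2)$. The next step is case (b), with $m=1$,
$\cB'=\cB_{s_2s_0s_2}(\La)$ and $\La=3\La_0+(3,3,1)$. The list of the word
$202$ is
\[
 (w_0,-\ep_1),\qquad(w_0s_0,-\ep_3-\delta),\qquad(w_0s_0s_2,-\ep_2-\delta).
\]
The first pair is discarded because $\La-\ep_1$ is not dominant. The other two
contribute $qs_{33}$ and $qs_{321}+q^2(s_{42}+s_{411})+q^3s_{51}$.
\end{ex}

\subsection{Proof of Theorem \ref{main}}

The case $t=1$ is trivial, so let $t\ge2$ and let the $R_k$ be partitions. Let
$Y_\eta$ be the smooth projective variety of chains of lattices
\[
 E_0=L_0\supset L_1\supset\dots\supset L_t,\qquad
 zL_{k-1}\subset L_k,\quad\dim L_{k-1}/L_k=\eta_k.
\]
Put $\cV_R=\bigotimes_kS_{R_k}(L_{k-1}/L_k)$ and
$C(R)=R\Gamma(Y_\eta,\cV_R)$. This is a complex of level zero modules for the
stabilizer of $E_0$. Use the same notation for final segments of $R$, with $n$
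fixed, so that $C(\emptyset)=\C$.

Consider a final segment $(\nu,\widehat R)$, where $\nu$ has $m$ parts. Its
variety of chains fibres over the Grassmannian of choices of $L_1$. The fibre
over $L_1=E_m$ is the variety of $\widehat R$, shifted by
$v_a\mapsto v_{a+m}$. The Borel--Weil theorem for $GL(m)\times GL(n-m)$ then
gives
\begin{equation}\label{recursion}
 C(\nu,\widehat R)=D_{w_0}\bigl(\nu\otimes\tau^mC(\widehat R)\bigr).
\end{equation}

We claim that $l(R)\La_0\otimes C(R)$ is excellent of type $\cB(R)$. In the
notation of subsection \ref{crystal}, suppose that
$l\La_0\otimes C(\widehat R)$ is excellent of type $\cB$. Its image $M$ under
$\tau^m$ is excellent of type $\cB'$. By \eqref{chi} and \eqref{recursion},
\[
 l'\La_0\otimes C(\nu,\widehat R)=D_{w_0}(\chi\otimes M).
\]
In case (a) apply Lemma \ref{joseph}, and in case (b) apply Lemma
\ref{level zero}. In case (c), (D1) gives
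\[
 D_{w_0}(\chi\otimes M)
 =D_{w_0}\bigl((\chi-\xi)\otimes D_y(\xi\otimes M)\bigr),
\]
and we apply Lemma \ref{level one} followed by Lemma \ref{joseph}. The claim
follows by induction. In particular $H^p(Y_\eta,\cV_R)=0$ for $p>0$.

Next we pass to $Z_\eta$, as in \cite{Kat,Gr}. The determinant of the map
$\C^n\to L_0/L_t$ is a section of $\det(L_0/L_t)$. Where it is nonzero,
multiplication by $z$ and the subspaces $L_k/L_t$ define a point $(A,F)$ of
$Z_\eta$. Conversely, $L_k$ is the preimage of $F_k$ under the map
$E_0\to\C^n$ that sends $z^iv$ to $A^iv$. So this open set is $Z_\eta$, and
$\cV_R$ restricts to $\cM_R$. Hence
\[
 H^p(Z_\eta,\cM_R)=\varinjlim_c H^p(Y_\eta,\cV_{R+c}),
\]
where $R+c$ is obtained by adding $c\ge0$ to all parts. Each $R+c$ is nearly
dominant, so these groups vanish for $p>0$. This proves (1).

For (2) it suffices to show that the Euler characteristic of $C(R)$ is
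$\sum_\la K_{\la;R}(q)s_\la$, summed over partitions. We have
$\tau^ms_\sigma=s_\sigma(qx_1,\dots,qx_m,x_{m+1},\dots,x_n)$. So on characters,
\eqref{recursion} is the operator
\[
 s_\sigma\longmapsto\sum_{\mu,\kappa}q^{|\mu|-|\nu|}\,
 \langle s_\sigma,s_{\mu/\nu}s_\kappa\rangle\,\pi(x^{(\mu,\kappa)}),
\]
where $\mu$ and $\kappa$ are partitions with $m$ and $n-m$ parts. Taking the
coefficient of $s_\la$ gives the generalized Morris recurrence of
\cite[\S2.6]{SW}. That recurrence determines the $K_{\la;R}(q)$ for every
sequence of partitions, dominant or not. This proves (2). \qed

\section{The converse}

We reduce Theorem \ref{converse} to one pattern of gaps, and then exhibit a
nonzero cohomology class for that pattern.

\subsection{Two reductions}

Both reductions use the following fact. Let $K\subset G$ be reductive, so that
$G/K$ is affine. Then the cohomology of an equivariant bundle on $G\times^KZ'$
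is induced from its cohomology on $Z'$, and in each degree one vanishes if and
only if the other does.

\begin{lem}\label{segment}
If $R$ is acyclic, then so is every segment $(R_i,\dots,R_j)$.
\end{lem}

\begin{proof}
We use the Grothendieck--Springer deformation. Assume the segment is proper.
Let $T$ be a diagonal matrix that is zero on blocks $i,\dots,j$ and acts by
distinct nonzero scalars on the other blocks. The coordinate $c$ along $T$ on
$\C T+\nn$ is $P$-invariant. Its powers filter $\C[\C T+\nn]$ by copies of
$\C[\nn]$, finitely many in each degree. So the bundle defined by $R$ has no
higher cohomology on $G\times^P(\C T+\nn)$. The long exact sequence for
multiplication by $c-1$ gives the same on $G\times^P(T+\nn)$.

Decomposition into generalized eigenspaces identifies the last variety with
$G\times^KZ_{(\eta_i,\dots,\eta_j)}$, where $K$ is the centralizer of $T$. On
the fibre, the bundle is $\cM_{(R_i,\dots,R_j)}$ tensored with a nonzero
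vector space.
\end{proof}

The next reduction is a form of the row removal of Kraft and Procesi
\cite{KP}.

\begin{lem}\label{delete}
Suppose that all $\eta_k\ge2$, and let $R'$ be obtained by deleting one part
from each $R_k$. If $R$ is acyclic, then so is $R'$.
\end{lem}

\begin{proof}
Let $\widetilde Z$ consist of the points $(A,F,v,\phi)$ of
$Z_\eta\times\C^n\times(\C^n)^*$ with $\phi(A^{t-1}v)\ne0$. Cohomology
commutes with localization, so $\cM_R$ has no higher cohomology on
$\widetilde Z$.

At a point of $\widetilde Z$, the space $\C^n$ is the direct sum of the
$A$-stable subspaces
\[
 U=\langle v,Av,\dots,A^{t-1}v\rangle,\qquad
 U'=\bigcap_{i\ge0}\ker(\phi A^i).
\]
Since $A^k\C^n\subset F_k\subset\ker A^{t-k}$, we have $F_k=A^kU\oplus F'_k$
with $F'_k=F_k\cap U'$. Therefore
\[
 \widetilde Z\cong(G\times^{GL(n-t)}Z_{\eta'})\times\C^{t-1}\times\C^*,
 \qquad\eta'_k=\eta_k-1,
\]
where the last two factors record the numbers $\phi(A^iv)$. On $Z_{\eta'}$ the
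bundle restricts to $\bigotimes_kS_{R_k}(\C\oplus F'_{k-1}/F'_k)$. Since
$R'_k$ interlaces $R_k$, this has $\cM_{R'}$ as a direct summand.
\end{proof}

\subsection{A cohomology class}

\begin{prop}\label{class}
Let $t\ge3$ and suppose that $R$ has gaps $(-1,0,\dots,0,-1)$. If the smallest
part of $R_1$ and the largest part of $R_t$ each occur once, then
$H^1(Z_\eta,\cM_R)\ne0$.
\end{prop}

\begin{proof}
Let $a_k$ and $b_k$ be the first and last indices of the $k$-th block. Put
$\theta=\ep_{b_1}-\ep_{a_t}$ and $\la=\gamma+\theta$. By the hypotheses, $\la$
is dominant and $b_1,\dots,b_{t-1}$ all belong to
\[
 J=\{i:\ b_1\le i<a_t,\ \la_i=\la_{i+1}\}.
\]
Let $y_{ab}$ be the function $A\mapsto A_{ba}$ on $\nn$. It has weight
$\ep_a-\ep_b$, and it is zero unless $b$ lies in a later block than $a$. The
lowering operators act by the derivations
\begin{equation}\label{derivation}
 f_iy_{ab}=\delta_{a,i}\,y_{i+1,b}-\delta_{b,i+1}\,y_{a,i}.
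\end{equation}
The entries of any power of $A$ obey the same rule.

Let $E$ be the part of $\C[\nn]$ of degree $t-2$. The multiplicity space of
$V_\la$ in $H^p$ in this degree is $\mathrm{Ext}^p_B(V_\la,E\otimes\C_\gamma)$
\cite{Bo}. The BGG resolution \cite{BGG} computes it by a complex whose $p$-th
term is the sum of the weight spaces $E_{w\cdot\la-\gamma}$, over permutations
$w$ of length $p$. All weights of $E$ are nonnegative sums of simple roots,
and the coefficients of $\theta$ are at most $1$. So the complex begins
\[
 E_\theta\longrightarrow\bigoplus_{i\in J}E_{\theta-\alpha_i}\longrightarrow
 \bigoplus_{\substack{i,j\in J\\ j\ge i+2}}E_{\theta-\alpha_i-\alpha_j},
\]
with maps $Q\mapsto(f_iQ)$ and $(Q_i)\mapsto(f_jQ_i-f_iQ_j)$.

Put $Q_{b_1}=(A^{t-2})_{a_t,a_2}$ and $Q_i=0$ for $i\ne b_1$. Let
$j\ge b_1+2=a_2+1$. By \eqref{derivation}, $f_jQ_{b_1}$ is zero unless
$j=b_{t-1}$, when it equals $-(A^{t-2})_{b_{t-1},a_2}$. This entry vanishes
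too, because $A^{t-2}$ maps block $2$ into block $t$. So $(Q_i)$ is a cocycle.

To see that it is not a coboundary, define monomials
\begin{align*}
 M_k&=\prod_{1\le i<k}y_{b_ib_{i+1}}\prod_{k<i<t}y_{a_ia_{i+1}}
 &&(1\le k<t),\\
 N_k&=y_{b_{k-1}a_{k+1}}\prod_{1\le i<k-1}y_{b_ib_{i+1}}
 \prod_{k<i<t}y_{a_ia_{i+1}}&&(1<k<t).
\end{align*}
Write $[M]Q$ for the coefficient of $M$ in $Q$. For $Q\in E_\theta$, equation
\eqref{derivation} gives
\[
 [M_k]\,f_{b_k}Q=[N_{k+1}]Q-[N_k]Q,
\]
where the terms involving $N_1$ and $N_t$ are omitted. The sum over $k$
telescopes to zero. So the functional $(Q_i)\mapsto\sum_k[M_k]Q_{b_k}$
vanishes on coboundaries. Its value on our cocycle is $[M_1]Q_{b_1}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}

One direction is Theorem \ref{main}. Suppose that $R$ is acyclic and balanced,
with parameter $h$, but not nearly dominant. By Lemma \ref{segment} we may
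assume that every proper segment of $R$ is nearly dominant.

If $t=2$ then $g_1\le-2$. In the notation of Theorem \ref{two} we have
$s\le h\le m$ and $r\le h\le m'$, so \eqref{two ineq} fails. This is a
contradiction.

Let $t\ge3$. The sum of all gaps is at most $-2$, while each proper initial
sum and its complement are at least $-1$. So all of these partial sums equal
$-1$, and the gaps are $(-1,0,\dots,0,-1)$.

Apply Lemma \ref{delete} a total of $h-1$ times, which is possible since all
$\eta_k\ge h$. From $R_1$ keep exactly one copy of the smallest part. From
$R_t$ keep exactly one copy of the largest part. In every other $R_k$ keep the
values of the largest and smallest parts. The definition of a balanced
sequence permits all of these choices. The resulting sequence is acyclic and
has the same gaps as $R$, contrary to Proposition \ref{class}. \qed

\end{document}
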